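\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}_\hbar}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Sp}{Sp}
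\DeclareMathOperator{\Hom}{Hom}

\title{Group actions that cannot be quantized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every symplectic manifold of positive dimension carries an action of a finitely presented group, by compactly supported Hamiltonian diffeomorphisms, which does not lift to any formal deformation quantization. This answers in the negative a question going back to Fedosov. In particular, the automorphism group of a deformation quantization never splits over the Hamiltonian group, even as an abstract group. The obstruction is a class in group cohomology given by an equivariant Gelfand--Fuks map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantization is expected to turn the symmetries of a classical system into symmetries of the quantum one. For formal deformations of symplectic manifolds this can be done for one symmetry at a time. The \emph{lifting problem} asks whether it can be done for a whole group, respecting the group law. It is formulated as follows.

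\begin{definition}
A \emph{formal deformation} of a symplectic manifold $(M,\omega)$ is an algebra $\A=(C^\infty(M)[[\hbar]],\star)$ over $\C[[\hbar]]$, with unit $1$, whose product is given by bidifferential operators and satisfies
\[
f\star g=fg+\tfrac{i\hbar}{2}\{f,g\}+O(\hbar^2).
\]
A $\C[[\hbar]]$-linear automorphism $a$ of $\A$ \emph{covers} a symplectomorphism $\gamma$ if $a(f)\equiv f\circ\gamma^{-1}$ modulo $\hbar$.

Let a discrete group $\Gamma$ act on $M$ by symplectomorphisms. A \emph{lift} of the action is a family of automorphisms $a_\gamma$ covering $\gamma\in\Gamma$ such that $a_\gamma a_\delta=a_{\gamma\delta}$. If this equation is only required to hold modulo $\hbar^r$, the family is a \emph{lift modulo $\hbar^r$}.
\end{definition}

\noindent A symplectomorphism is covered by an automorphism if and only if it preserves the characteristic class of $\A$, which lies in $\frac{[\omega]}{i\hbar}+H^2(M;\C)[[\hbar]]$; see \cite{F1,F2,dK}. This condition is automatic for Hamiltonian diffeomorphisms. Assuming it, the following is known.

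\medskip
\noindent{\it $\Gamma$ is free.}

\smallskip
\noindent The generators can be lifted independently, so a lift exists.

\medskip
\noindent{\it $\Gamma$ preserves a symplectic connection and a form representing the characteristic class.}

\smallskip
\noindent Fedosov's construction then gives an invariant product, and hence a lift \cite{F2,BBG}. This includes all finite groups. Conversely, an invariant natural star product determines an invariant connection \cite{GR2}. That converse does not obstruct lifts, since $a_\gamma$ may contain corrections in $\hbar$, as the case of free groups shows.

\medskip
\noindent{\it $\Gamma$ is arbitrary.}

\smallskip
\noindent Fedosov's automorphisms satisfy the group law up to a correction term, which can be absorbed into a twisted crossed product \cite{F1,TY}. De Kleijn \cite{dK} gives sufficient conditions for the existence of a true lift, shows that they are not necessary, and classifies the lifts when there is one. See also the survey \cite{Gu}.

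\medskip
\noindent This leaves the following question. It originates in Fedosov's comments in \cite{F1,F2} and is the existence problem of \cite{dK}.

\begin{question}
Does every symplectic action of a discrete group that preserves the characteristic class of $\A$ lift to $\A$?
\end{question}

\noindent The existence of a lift is, for example, the standing hypothesis of the equivariant algebraic index theorem of Gorokhovsky, de Kleijn and Nest \cite{GKN}.

The infinitesimal version of the question has a classical negative answer. The Moyal bracket is a non-trivial deformation of the Poisson bracket, by the work of Groenewold \cite{Gr} and Vey \cite{V}. Obstructions for Lie algebras of symmetries are also studied in \cite{GvS,Gao}. These results do not settle the question above. A lift over a discrete group has no continuity property, so it cannot be differentiated. Moreover, the linear identities among Poisson brackets that detect Vey's cocycle do not integrate to exact relations among diffeomorphisms. Finally, the obstruction appears at order $\hbar^2$, where it can be cancelled by products of corrections of order $\hbar$.

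\subsection{The main result}
For an open set $O\subset M$, let $\Ham_c(O)$ be the group of time-one maps of time-dependent Hamiltonians with compact support in $O$.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n\geq 2$ and let $O\subset M$ be a non-empty open set. There exist a finitely presented group $\Gamma$ and a homomorphism $\Gamma\to\Ham_c(O)$ with the following property. For every formal deformation $\A$ of $M$, the action of $\Gamma$ lifts to $\A$ modulo $\hbar^2$, and does not lift modulo $\hbar^3$.
\end{theorem}

\begin{corollary}\label{cor}
Let $M$ and $O$ be as above.
\begin{enumerate}
\item For any formal deformation $\A$, the homomorphism $\Aut(\A)\to\Symp(M,\omega)$ has no section, continuous or not, over any subgroup containing $\Ham_c(O)$. It already fails to have one over a finitely generated subgroup of $\Ham_c(O)$ that does not depend on $\A$.
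\item In Theorem \ref{main} one can take $\Gamma$ to be a torsion-free hyperbolic group of cohomological dimension $2$.
\end{enumerate}
\end{corollary}

\noindent Groups of cohomological dimension one are free, so the dimension in (2) is the smallest possible. The group $\Gamma$ is produced by a finiteness argument, and we do not give an explicit presentation.

Our obstruction class is defined by adapting a construction from \cite{GKN}. There the missing invariant Fedosov connection is replaced by a compatible family of sections of a frame bundle over the simplices of $E\Gamma$. This allows an identity in Lie algebra cohomology to be transported to equivariant cohomology. We use this construction in the opposite direction. It can be applied to the classical frame bundle, on which $\Gamma$ always acts, and to the quantum frame bundle, on which $\Gamma$ acts only if there is a lift. A classical class that dies in the quantum Lie algebra is therefore an obstruction.

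For an invariant submanifold $Y\subset M$, write $\mathcal T_Y=C^\infty(Y;T^*M\otimes\C)$. We define in this way a class
\[
v_\Gamma(Y)\in H^2(\Gamma;\mathcal T_Y),
\]
which depends only on the classical action.

\begin{theorem}\label{obstruction}
A lift modulo $\hbar^3$, to any formal deformation, determines a class $\alpha_\Gamma(Y)\in H^1(\Gamma;\mathcal T_Y)$. Both classes are natural under homomorphisms $\Gamma_0\to\Gamma$. If $\alpha_\Gamma(Y)=0$, then $v_\Gamma(Y)=0$.
\end{theorem}

\noindent In particular, an action with $H^1(\Gamma;\mathcal T_Y)=0$ and $v_\Gamma(Y)\ne0$ cannot be quantized. We show that both conditions hold when $Y$ is a point and $\Gamma$ is its stabilizer in the Hamiltonian group of a ball.

\subsection{Structure of the article}\mbox{}

\medskip
\noindent{\bf Section \ref{s2}} recalls the formal geometry of deformation quantization, following \cite{NT,GKN}, and contains the identity in Lie algebra cohomology that we need.

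\medskip
\noindent{\bf Section \ref{s3}} constructs the equivariant Gelfand--Fuks map with coefficients and proves Theorem \ref{obstruction}.

\medskip
\noindent{\bf Section \ref{s4}} compares the cohomology of the stabilizer of a point, regarded as a discrete group, with that of a group of jets. The main step deals with germs that are infinitely tangent to the identity.

\medskip
\noindent{\bf Section \ref{s5}} evaluates the class $v_\Gamma$ and proves Theorem \ref{main} and Corollary \ref{cor}.

\medskip
\noindent The appendix lists the standard facts on group cohomology used in the text. All groups whose cohomology is taken are regarded as discrete.

\section{Deformed formal geometry}\label{s2}

\subsection{The Weyl algebra and its automorphisms}

\begin{notation}\mbox{}
\begin{enumerate}
\item $z=(x,y)$ are Darboux coordinates on $\R^{2n}$, and $S=\Sp(2n,\R)$.
\item $H_m$ is the space of real homogeneous polynomials of degree $m$. It is an irreducible representation of $S$. The Lie algebra $\fs$ of $S$ is $H_2$ with the Poisson bracket. We put $H_m^\C=H_m\otimes\C$ and $V=H_1^\C$.
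\item $\Pi=\sum_i(\partial_{x_i}\otimes\partial_{y_i}-\partial_{y_i}\otimes\partial_{x_i})$, and $\Pi^r(f,g)$ is the bidifferential operator defined by its $r$-th power. Thus $\Pi^1(f,g)=\{f,g\}$.
\item $\W=\C[[z,\hbar]]$ has the product $f\star g=\sum_r\frac1{r!}(\frac{i\hbar}2)^r\,\Pi^r(f,g)$. The variables $z$ have degree $1$ and $\hbar$ has degree $2$.
\end{enumerate}
\end{notation}

We recall the following from \cite{NT} and \cite[Section 2]{GKN}. The Lie algebra $\g$ of continuous $\C[[\hbar]]$-linear derivations of $\W$ is $\W/\C[[\hbar]]$ with the bracket
\begin{equation}\label{moyal}
[f,g]=\frac1{i\hbar}(f\star g-g\star f)=\{f,g\}-\frac{\hbar^2}{24}\Pi^3(f,g)+O(\hbar^4).
\end{equation}
It is graded, with $\hbar^jH_m^\C$ in degree $m+2j-2$. The group of continuous $\C[[\hbar]]$-linear automorphisms is
\[
\Aut(\W)=\exp(\g_{\geq1})\rtimes\Sp(2n,\C).
\]
For $r\ge1$, an automorphism $a$ lies in $\exp(\g_{\ge r})$ exactly when each $a(z_i)-z_i$ contains only terms of degree at least $r+1$. In particular,
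\begin{equation}\label{mod3}
a\equiv\mathrm{id}\ \text{ modulo }\hbar^3\quad\Longrightarrow\quad a\in\exp(\g_{\geq4}).
\end{equation}

The classical counterpart of $\Aut(\W)$ is the group $\widehat K_3\rtimes S$ of real formal symplectomorphisms fixing the origin, where
\[
\widehat K_m=\exp\Big(\prod_{j\geq m}H_j\Big),\qquad m\geq3 .
\]
We only need finite dimensional quotients of these groups.

\begin{definition}
Let $N=\widehat K_3/\widehat K_6$. Let $J=N\rtimes S$ be the group of $4$-jets of symplectomorphisms fixing the origin. Let $L$ be the group of those elements of $\Aut(\W)/\exp(\g_{\geq4})$ whose reduction modulo $\hbar$ lies in $J$.
\end{definition}

\noindent The real Lie algebras of these groups are
\[
\fn=H_3\oplus H_4\oplus H_5,\qquad \fj=\fs\oplus\fn,\qquad
\fl=\fj\oplus\hbar\,(H_1^\C\oplus H_2^\C\oplus H_3^\C)\oplus\hbar^2H_1^\C ,
\]
where the last decomposition is one of vector spaces. For $f\in\fl$ we write $f_m$ for the component in $H_m\subset\fj$. We write $\alpha(f)$, $\beta(f)$ and $\varepsilon(f)$ for the coefficients in $\hbar H_1^\C$, $\hbar H_2^\C$ and $\hbar^2H_1^\C$ respectively.

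The elements with $f_2=0$ and $\alpha(f)=0$ form an ideal of $\fl$, with quotient $V\rtimes\fs$. It defines a surjective homomorphism
\begin{equation}\label{affine}
L\longrightarrow V\rtimes S .
\end{equation}
Let $L'\subset L$ be the preimage of $S$. Its Lie algebra is $\fl'=\ker\alpha$, which maps onto $\fj$. The groups $J$, $L$ and $L'$ act on $V$ through $S$.

\subsection{Frame bundles}
Let $D\to M$ be the principal $J$-bundle of $4$-jets of Darboux charts. Every symplectic action on $M$ extends to $D$, and $D\times_JV=T^*M\otimes\C$.

Now let $\A$ be a formal deformation of $M$. Its product defines an algebra $\widehat{\mathbb A}_p$ of infinite jets at each point $p\in M$. A \emph{frame} at $p$ is a continuous $\C[[\hbar]]$-linear isomorphism $\W\to\widehat{\mathbb A}_p$ whose reduction modulo $\hbar$ comes from a Darboux chart. Frames exist at every point and form a principal bundle \cite{NT}, \cite[Section 2]{GKN}. Dividing by $\exp(\g_{\geq4})$ we obtain a smooth principal $L$-bundle $Q\to M$ with $Q\times_LJ=D$.

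\begin{lemma}\label{acts}
A lift modulo $\hbar^3$ of an action of $\Gamma$ defines an action of $\Gamma$ on the principal bundle $Q$. It induces the natural action on $D$.
\end{lemma}

\begin{proof}
An automorphism covering $\gamma$ is the composition of $f\mapsto f\circ\gamma^{-1}$ with a series $1+\sum_{k\ge1}\hbar^kT_k$ of differential operators \cite{GR1,dK}. Hence $a_\gamma$ induces isomorphisms $\widehat{\mathbb A}_p\to\widehat{\mathbb A}_{\gamma p}$ and acts smoothly on frames by composition. The automorphisms $a_{\gamma\delta}^{-1}a_\gamma a_\delta$ are congruent to the identity modulo $\hbar^3$. By \eqref{mod3} they act trivially on $Q$.
\end{proof}

\subsection{An identity in Lie algebra cohomology}
Define an $S$-equivariant alternating map $v\colon\fj\times\fj\to V$ by
\[
v(f,g)=\Pi^3(f_3,g_4)+\Pi^3(f_4,g_3).
\]
It is the linear part of Vey's cocycle \cite{V}. It vanishes when one argument lies in $\fs$, so it is a relative cochain in $C^2(\fj,\fs;V)$.

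\begin{lemma}\label{universal}
The cochain $v$ is a cocycle. Its pull-back to $C^2(\fl',\fs;V)$ is equal to $24\,\partial\varepsilon$.
\end{lemma}

\begin{proof}
Take the coefficient in $\hbar^2H_1^\C$ in \eqref{moyal}. For $f,g\in\fl$ this gives
\[
\varepsilon([f,g])=\{f_2,\varepsilon(g)\}-\{g_2,\varepsilon(f)\}+\{\alpha(f),\beta(g)\}+\{\beta(f),\alpha(g)\}-\tfrac1{24}v(f,g).
\]
On $\fl'$ the terms containing $\alpha$ vanish, and the formula reads $v=24\,\partial\varepsilon$. The map $\varepsilon$ is $S$-equivariant and vanishes on $\fs$, so it is a relative cochain. Since $\fl'\to\fj$ is onto, it follows that $\partial v=0$.
\end{proof}

\begin{lemma}\label{nonzero}
The restriction of $v$ to $\fn$ defines a non-zero class in $H^2(\fn;V)$.
\end{lemma}

\begin{proof}
The algebra $\fn$ acts trivially on $V$. So if $v$ were a coboundary, there would be a linear map $\tau\colon\fn\to V$ with $v(f,g)=\tau(\{f,g\})$. Writing $x=x_1$ and $y=y_1$, we have
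\begin{align*}
\{x^3,y^4\}&=12\,x^2y^3, & \Pi^3(x^3,y^4)&=144\,y,\\
\{x^2y,xy^3\}&=5\,x^2y^3, & \Pi^3(x^2y,xy^3)&=-36\,y .
\end{align*}
Then $\tau(x^2y^3)$ would be equal both to $12y$ and to $-\frac{36}5y$.
\end{proof}

\section{Equivariant Gelfand--Fuks map}\label{s3}

Call a Lie group \emph{admissible} if it is given as $E=U\rtimes S$ with $U$ connected, simply connected and nilpotent. A morphism $E'\to E$ of admissible groups is required to be the identity on $S$ and to map $U'$ to $U$. The groups $J$, $L$, $L'$ and the maps between them are of this kind. We identify $E/S$ with $U$.

In \cite[Section 3]{GKN} the sections over the simplices are constructed by induction, using the contractibility of $E/S$. In our finite dimensional setting they can be written down directly.

\begin{lemma}\label{bary}
Let $u_0,\dots,u_p\in U$ and $t=(t_0,\dots,t_p)\in\Delta^p$. There is a unique point $u=b(t;u_0,\dots,u_p)$ of $U$ such that
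\[
\sum_it_i\log(u^{-1}u_i)=0 .
\]
The map $b$ is smooth and compatible with the faces of $\Delta^p$. It commutes with the action of $E$ on $E/S$ and with morphisms of admissible groups.
\end{lemma}

\begin{proof}
We use induction on the nilpotency class. Let $Z$ be the last non-trivial term of the lower central series of $U$. The equation has a unique solution in $U/Z$, and this solution is smooth in the data. Choose a smooth lift $u'$ of it. Then $\zeta=\sum t_i\log(u'^{-1}u_i)$ lies in the Lie algebra of $Z$. Since $Z$ is central and $\sum t_i=1$, the unique solution in $U$ is $u'\exp\zeta$.

The defining equation is preserved by left translations and by homomorphisms. It does not involve $u_i$ when $t_i=0$. The remaining statements therefore follow from uniqueness.
\end{proof}

Let $R\to Y$ be a principal $E$-bundle on which $\Gamma$ acts, and put $\mathcal V=R\times_EV$. A relative cochain $c\in C^p(\fe,\fs;V)$ is the same as an $E$-equivariant $V$-valued $p$-form on $E/S$, and $\partial$ corresponds to the de Rham differential. Thus $c$ defines, for each $q\in Y$, a form $c_q$ on the fibre $R_q/S$ with values in $\mathcal V_q$.

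The fibres of $R/S\to Y$ are contractible, so the set $\Sigma$ of its smooth sections is non-empty. The group $\Gamma$ acts on $\Sigma$, in general without a fixed point. For $\sigma_0,\dots,\sigma_p\in\Sigma$, Lemma \ref{bary} gives simplices
\[
b_q\colon\Delta^p\to R_q/S,\qquad b_q(t)=b(t;\sigma_0(q),\dots,\sigma_p(q)).
\]
We define a smooth section $I(c)(\sigma_0,\dots,\sigma_p)$ of $\mathcal V$ by
\begin{equation}\label{I}
I(c)(\sigma_0,\dots,\sigma_p)(q)=\int_{\Delta^p}b_q^*\,c_q .
\end{equation}

\begin{proposition}\label{GF}
Fix $\sigma\in\Sigma$. The formula $GF_R(c)(\gamma_0,\dots,\gamma_p)=I(c)(\gamma_0\sigma,\dots,\gamma_p\sigma)$ defines a map
\[
GF_R\colon H^p(\fe,\fs;V)\longrightarrow H^p(\Gamma;C^\infty(Y;\mathcal V)),
\]
which does not depend on $\sigma$ and is natural under homomorphisms $\Gamma_0\to\Gamma$. If $\varphi\colon E'\to E$ is a morphism and $R=R'\times_{E'}E$ equivariantly, then
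\begin{equation}\label{natural}
GF_R=GF_{R'}\circ\varphi^* .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{bary}, $I(c)$ is a $\Gamma$-equivariant function on $\Sigma^{p+1}$. By Stokes' formula,
\[
I(\partial c)(\sigma_0,\dots,\sigma_{p+1})=\sum_i(-1)^iI(c)(\sigma_0,\dots,\widehat{\sigma_i},\dots,\sigma_{p+1}).
\]
Hence $GF_R$ is a morphism to the homogeneous cochain complex of $\Gamma$. For another section $\sigma'$, a homotopy between the two morphisms sends $c\in C^p$ to the cochain
\[
(\gamma_0,\dots,\gamma_{p-1})\mapsto\sum_i(-1)^iI(c)(\gamma_0\sigma,\dots,\gamma_i\sigma,\gamma_i\sigma',\dots,\gamma_{p-1}\sigma').
\]
Naturality in $\Gamma$ is clear from the formula. To prove \eqref{natural}, take for $\sigma$ the image of a section of $R'/S$. The map $R'/S\to R/S$ sends the simplices of Lemma \ref{bary} to the corresponding simplices, and it pulls $c_q$ back to $(\varphi^*c)_q$.
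\end{proof}

\begin{definition}
For a symplectic action of $\Gamma$ on $M$ and an invariant submanifold $Y$, we set
\[
v_\Gamma(Y)=GF_{D|_Y}[v]\in H^2(\Gamma;\mathcal T_Y).
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{obstruction}]
By Lemma \ref{acts}, $\Gamma$ acts on $Q|_Y$. By \eqref{affine}, $(Q|_Y)/L'$ is an affine bundle over $Y$ modelled on $T^*M\otimes\C$, and $\Gamma$ acts on it by affine maps. Choose a section $\nu$ of this bundle, and let $\alpha_\Gamma(Y)$ be the class of the cocycle
\[
\gamma\longmapsto\gamma\nu-\nu\in\mathcal T_Y .
\]
This class does not depend on $\nu$ and is natural in $\Gamma$.

If it vanishes, we can choose $\nu$ to be invariant. Then $\nu$ defines a $\Gamma$-invariant principal $L'$-subbundle $Q'\subset Q|_Y$, and $Q'\times_{L'}J=D|_Y$ equivariantly. By \eqref{natural} and Lemma \ref{universal},
\[
v_\Gamma(Y)=GF_{Q'}[24\,\partial\varepsilon]=0 .\qedhere
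\]
\end{proof}

\section{Cohomology of the stabilizer of a point}\label{s4}

\begin{notation}
Let $B\subset\R^{2n}$ be an open ball centred at $0$, and let
\[
G=\{g\in\Ham_c(B)\mid g(0)=0\}.
\]
This group acts on $V$ through the derivative at $0$. We denote by $j\colon G\to J$ the jet homomorphism. For $m\geq3$, we denote by $K_m\subset G$ the normal subgroup of elements whose Taylor series lies in $\widehat K_m$. Thus $G/K_3=S$ and $\ker j=K_6$.

A function is \emph{flat} if all its derivatives in $z$ vanish at $0$. A germ of a symplectomorphism is \emph{flat} if its Taylor series at $0$ is the identity.
\end{notation}

Every germ of a symplectomorphism fixing $0$ is the germ of an element of $G$. Indeed, $S$ is connected, and a germ $w$ is joined to its linear part by the path $w_t(z)=t^{-1}w(tz)$. It remains to cut off the Hamiltonian that generates the resulting path. If $w$ is flat, the Hamiltonian of $w_t$ is flat once it is normalized to vanish at $0$. Borel's lemma, applied to Hamiltonians, shows that every formal symplectomorphism is the Taylor series of a germ. In particular $j$ is onto.

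\begin{proposition}\label{key}
Let $m\geq3$, and let $\rho\colon K_m\to V$ be a group homomorphism such that $\rho(gwg^{-1})=g\cdot\rho(w)$ for all $g\in G$ and $w\in K_m$. Then $\rho=0$.
\end{proposition}

\noindent No regularity of $\rho$ is assumed. We prove the proposition by showing that $\rho(w)$ depends only on the germ of $w$, then that it depends only on the Taylor series, and finally that it vanishes.

\subsection{Reduction to germs}

\begin{lemma}\label{germs}
If $w\in G$ is the identity near $0$, then $\rho(w)=0$.
\end{lemma}

\begin{proof}
Choose $g\in G$ with derivative $-1$ at $0$, supported in a small ball on which $w$ is the identity. Then $g$ commutes with $w$, so $\rho(w)=-\rho(w)$.
\end{proof}

From now on we regard $\rho$ as a function on germs. It is equivariant under all germs of symplectomorphisms fixing $0$, and in particular under $S$.

\subsection{Flat germs}
The next argument is a weighted form of the infinite repetition trick; compare Mather \cite{Ma}, and Sergeraert \cite{Se} for flat germs in dimension one. Put
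\[
h(x,y)=(2x,y/2),\qquad C=\{(x,y)\mid \tfrac12|x|<|y|<2|x|\}.
\]
The open cones $h^kC$, $k\in\Z$, are pairwise disjoint. For $z\in C$ we have $|z|\le3|x|$ and $|z|\le 3|y|$, so
\begin{equation}\label{expand}
|z|\leq3\cdot2^{-k}\,|h^{\pm k}z|\qquad(z\in C,\ k\geq0).
\end{equation}

\begin{lemma}\label{cone}
Let $w$ be the time-one map of a flat Hamiltonian $F_t$ with compact support contained in $C\cup\{0\}$. Then $\rho(w)=0$.
\end{lemma}

\begin{proof}
After reparametrizing time, we may assume that $F_t$ is smooth and $1$-periodic in $t\in\R$. Define
\[
\Phi_t(z)=\sum_{k\geq0}2^k\,F_{2^kt}(h^{-k}z).
\]
The $k$-th term is supported in $h^kC\cup\{0\}$. For all $r$ and $e$, the derivatives of $F$ in $(t,z)$ of order at most $r$ are bounded by a constant times $|z|^e$. Hence, by \eqref{expand}, the derivatives of order at most $r$ of the $k$-th term are bounded by
\[
\mathrm{const}(r,e)\cdot2^{k(r+1-e)}\,|z|^e .
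\]
Taking $e>r+1$, we see that $\Phi$ is smooth and flat.

The flow of $\Phi$ preserves each cone $h^kC$ and fixes every point outside their union. It is complete, because each term has compact support. Its time-one map $\phi$ is flat and is equal to $h^kw^{2^k}h^{-k}$ on $h^kC$ for $k\geq0$. Comparing both sides on each cone, we find
\[
\phi=w\circ(h\phi^2h^{-1}).
\]
Applying $\rho$ gives $\rho(w)=(1-2h)\rho(\phi)$.

The map $h$ is diagonalizable on $V$, with eigenvalues $2$ and $\frac12$. So the last formula shows that $\rho(w)$ lies in the eigenspace for $2$. The same argument applies with $h^{-1}$ in place of $h$, and shows that $\rho(w)$ lies in the eigenspace for $\frac12$. Hence $\rho(w)=0$.
\end{proof}

\begin{lemma}\label{flat}
The homomorphism $\rho$ vanishes on all flat germs.
\end{lemma}

\begin{proof}
The group $S$ is transitive on $\R^{2n}\setminus\{0\}$. So finitely many cones $C_i=s_iC$, with $s_i\in S$ and $1\le i\le r$, cover the unit sphere. Choose a subordinate smooth partition of unity $\chi_i$ on the sphere, and extend the $\chi_i$ to be homogeneous of degree zero.

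Let $w$ be a flat germ, generated by a compactly supported flat Hamiltonian $F_t$. The functions $\chi_iF_t$ are smooth and flat. Let $\psi_i^t$ be the flow of $(\chi_1+\dots+\chi_i)F_t$, and put $\psi_0^t=\mathrm{id}$. Then
\[
w=w_1\cdots w_r,\qquad w_i=(\psi_{i-1}^1)^{-1}\psi_i^1 ,
\]
and $w_i$ is generated by the flat Hamiltonian $(\chi_iF_t)\circ\psi_{i-1}^t$.

Since $\psi_{i-1}^t$ is tangent to the identity at $0$, the support of this Hamiltonian is contained in $C_i\cup\{0\}$ in a neighbourhood of $0$, uniformly in $t\in[0,1]$. Cutting it off outside a small ball does not change the germ of $w_i$. Thus Lemma \ref{cone} applies to $s_i^{-1}w_is_i$, and $\rho(w_i)=0$ by equivariance.
\end{proof}

\subsection{Formal germs}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{germs} and \ref{flat}, $\rho$ descends to a homomorphism $\widehat K_m\to V$, equivariant under $\widehat K_3\rtimes S$. We first show that it vanishes on $\widehat K_{m+1}$.

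Let $p_1,\dots,p_r$ be a basis of $H_3$, and put $g_i=\exp p_i$. For $k\geq1$ the span of $\{H_3,H_k\}$ is a non-zero subrepresentation of $H_{k+1}$. Hence
\begin{equation}\label{onto}
H_{k+1}=\sum_i\{p_i,H_k\}.
\end{equation}
We claim that every $w\in\widehat K_{m+1}$ is a product of group commutators
\begin{equation}\label{comm}
w=[g_1,u_1]\cdots[g_r,u_r],\qquad u_i\in\widehat K_m .
\end{equation}
The choice $u_i=1$ solves \eqref{comm} modulo $\widehat K_{m+1}$. Suppose that it has been solved modulo $\widehat K_{k+1}$ for some $k\geq m$. Replace $u_i$ by $u_i\exp\zeta_i$, with $\zeta_i\in H_k$. The group $\widehat K_{k+1}/\widehat K_{k+2}$ is central in $\widehat K_3/\widehat K_{k+2}$, so the right hand side is multiplied by $\exp\sum_i\{p_i,\zeta_i\}$ modulo $\widehat K_{k+2}$. By \eqref{onto} we can thus solve \eqref{comm} modulo $\widehat K_{k+2}$. These successive corrections converge, which proves the claim.

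The elements $g_i$ act trivially on $V$, so $\rho([g_i,u_i])=g_i\rho(u_i)-\rho(u_i)=0$. Therefore $\rho$ descends to an additive $S$-equivariant map
\[
\widehat K_m/\widehat K_{m+1}=H_m\longrightarrow V .
\]
Let $\ell\in H_1$ be non-zero. There is a conjugate $s\in S$ of $h$ with $s\ell=2\ell$. Then $s\,\rho(\ell^m)=2^m\rho(\ell^m)$. Since $2^m$ is not an eigenvalue of $s$ on $V$, we get $\rho(\ell^m)=0$. The powers $\ell^m$ span $H_m$, and the set of them is closed under multiplication by positive scalars. So they generate $H_m$ as an additive group, and $\rho=0$.
\end{proof}

\begin{theorem}\label{stabilizer}
We have $H^1(G;V)=0$, and the map $j^*\colon H^2(J;V)\to H^2(G;V)$ is injective.
\end{theorem}

\begin{proof}
The central element $-1\in S$ acts on $V$ by $-1$, so $H^1(S;V)=0$. By Proposition \ref{key},
\[
\Hom(K_3,V)^G=\Hom(K_6,V)^G=0 .
\]
The first statement now follows from the exact sequence \eqref{five} for $K_3\subset G$. The second follows from the same sequence for $K_6\subset G$.
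\end{proof}

\section{Evaluation of the obstruction class}\label{s5}

Identify $B$ with a Darboux ball in $O$, so that $G\subset\Ham_c(O)$, and take $Y=\{0\}$. Then $\mathcal T_Y=V$. The Darboux chart identifies the fibre $D|_Y$ with $J$, on which $G$ acts by left translations through $j$. We omit $Y$ from the notation.

\begin{proposition}\label{evaluation}
The class $v_G\in H^2(G;V)$ is not zero.
\end{proposition}

\begin{proof}
By naturality $v_G=j^*v_J$, where $v_J\in H^2(J;V)$ is the class $GF_J[v]$ for the action of $J$ on itself by left translations. By Theorem \ref{stabilizer} it suffices to show that $v_J\neq0$.

In the monomial basis the Lie algebra $\fn$ has integer structure constants. So $N$ contains a cocompact lattice $\Lambda$, by Mal'cev's criterion. The restriction of $v_J$ to $\Lambda$ is computed by \eqref{I}. It is obtained by integrating the left invariant form $v$ on $N=J/S$ over a $\Lambda$-equivariant family of simplices that is compatible with faces. This restriction is therefore the image of $[v|_\fn]$ under the isomorphism \eqref{nomizu}. It is non-zero by Lemma \ref{nonzero}.
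\end{proof}

Together with Theorems \ref{obstruction} and \ref{stabilizer}, this already shows that the action of $G$ has no lift modulo $\hbar^3$. The next lemma shows that the exponent $3$ cannot be lowered.

\begin{lemma}\label{two}
The action of $\Ham_c(B)$ lifts modulo $\hbar^2$ to every formal deformation of $M$.
\end{lemma}

\begin{proof}
Over the ball $B$, the algebra $\A$ is isomorphic to the Moyal deformation by a series of differential operators \cite{F2,GR1}. Fix such an isomorphism. For $g\in\Ham_c(B)$ choose a compactly supported Hamiltonian $F_t$ generating $g$.

The Moyal derivations $[F_t,\cdot\,]$ extend by zero to derivations of $\A$. Solving the corresponding Heisenberg equation order by order in $\hbar$ gives an automorphism $a_g$ of $\A$, which covers $g$ and is the identity outside a compact subset of $B$. By \eqref{moyal}, in the Moyal description over $B$ we have $a_g(f)\equiv f\circ g^{-1}$ modulo $\hbar^2$. Hence $a_ga_{g'}\equiv a_{gg'}$ modulo $\hbar^2$.
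\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{evaluation} and \eqref{dual}, some class in $H_2(G;V^*)$ pairs non-trivially with $v_G$. By \eqref{colimit} this class comes from a finitely presented group $\Gamma_0$ mapping to $G$. Thus
\[
v_{\Gamma_0}\neq0 .
\]
The space $H_1(\Gamma_0;V^*)$ is finite dimensional, and $H_1(G;V^*)=0$ by Theorem \ref{stabilizer} and \eqref{dual}. Using \eqref{colimit} again, we can factor $\Gamma_0\to G$ through a finitely presented group $\Gamma$ in such a way that $H_1(\Gamma_0;V^*)\to H_1(\Gamma;V^*)$ is zero. By duality, the map
\[
H^1(\Gamma;V)\longrightarrow H^1(\Gamma_0;V)
\]
is zero. No deformation has been used in the choice of $\Gamma$.

Suppose that the action of $\Gamma$ lifts modulo $\hbar^3$ to some $\A$. Pull the lift back to $\Gamma_0$. Its class $\alpha_{\Gamma_0}$ is the image of $\alpha_\Gamma$, so it vanishes. Theorem \ref{obstruction} gives $v_{\Gamma_0}=0$, a contradiction. A lift modulo $\hbar^2$ is provided by Lemma \ref{two}.
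\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A section over any subgroup containing the image of $\Gamma$ would give a lift of the action of $\Gamma$. This proves (1).

For (2) we use a theorem of Ollivier and Wise \cite{OW}: every finitely presented group is the quotient of a torsion-free hyperbolic group of cohomological dimension at most $2$ by a normal subgroup with Kazhdan's property (T). Write $\Gamma=\Gamma'/K$ in this way. The group $K$ has finite abelianization, so every homomorphism from $K$ to a complex vector space is zero.

Suppose that $(a_\gamma)$ is a lift modulo $\hbar^3$ of the action of $\Gamma'$. For $\gamma\in K$, the automorphism $a_\gamma$ covers the identity. Its coefficient of $\hbar$ is additive in $\gamma\in K$, so it vanishes. The coefficient of $\hbar^2$ is then additive as well, so it vanishes too. Hence the family $(a_\gamma)$ defines a lift modulo $\hbar^3$ of the action of $\Gamma$, which is impossible. The action of $\Gamma'$ lifts modulo $\hbar^2$ by Lemma \ref{two}. Finally, $\Gamma'$ is not free, since its action does not lift, so its cohomological dimension is exactly $2$.
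\end{proof}

\appendix
\section{Group cohomology}

Let $G$ be a group and $V$ a finite dimensional complex representation of $G$. The general reference for the first three statements below is \cite{Br}.

\subsection{Normal subgroups}
If a normal subgroup $K\subset G$ acts trivially on $V$, there is an exact sequence
\begin{equation}\label{five}
0\to H^1(G/K;V)\to H^1(G;V)\to\Hom(K,V)^G\to H^2(G/K;V)\to H^2(G;V).
\end{equation}

\subsection{Duality and colimits}
The cochain complex of $G$ with values in $V$ is the dual of the bar complex with values in $V^*$. Hence
\begin{equation}\label{dual}
H^p(G;V)=H_p(G;V^*)^* .
\end{equation}
Every group $G$ is a filtered colimit of finitely presented groups $\Gamma_i$, and the bar complex commutes with filtered colimits. Hence
\begin{equation}\label{colimit}
H_p(G;V^*)=\varinjlim H_p(\Gamma_i;V^*).
\end{equation}

\subsection{Nilpotent lattices}
Let $N$ be a connected, simply connected nilpotent Lie group. By Mal'cev's criterion, $N$ has a cocompact lattice if its Lie algebra $\fn$ has a basis with rational structure constants \cite[Chapter II]{Ra}. Let $\Lambda$ be such a lattice, and let $N$ act trivially on $V$. By Nomizu's theorem \cite{No}, the left invariant forms compute the de Rham cohomology of $\Lambda\backslash N$.

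Since $N$ is contractible, any $\Lambda$-equivariant family of smooth simplices in $N$, indexed by the tuples in $\Lambda^{p+1}$ and compatible with faces, gives a chain equivalence between the bar complex of $\Lambda$ and the smooth singular complex of $\Lambda\backslash N$. Integration over these simplices therefore induces isomorphisms
\begin{equation}\label{nomizu}
H^p(\fn;V)\simeq H^p_{dR}(\Lambda\backslash N;V)\simeq H^p(\Lambda;V).
\end{equation}
Integration of invariant forms over simplices is the classical description of the van Est map; see \cite{Du}.

\begin{thebibliography}{99}

\bibitem{BBG} M. Bertelson, P. Bieliavsky and S. Gutt, \emph{Parametrizing equivalence classes of invariant star products}, Lett. Math. Phys. 46 (1998), 339--345.

\bibitem{Br} K. Brown, \emph{Cohomology of Groups}, Springer, GTM 87, 1982.

\bibitem{Du} J. Dupont, \emph{Curvature and Characteristic Classes}, Springer, LNM 640, 1978.

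\bibitem{F1} B. Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. 40 (1994), 213--238.

\bibitem{F2} B. Fedosov, \emph{Deformation Quantization and Index Theory}, Akademie Verlag, 1996.

\bibitem{Gao} H. Gao, \emph{Deformation quantization of symplectic vector fields}, arXiv:2602.10988.

\bibitem{GvS} M. Garay and D. van Straten, \emph{Classical and quantum integrability}, arXiv:0802.1647.

\bibitem{GKN} A. Gorokhovsky, N. de Kleijn and R. Nest, \emph{Equivariant algebraic index theorem}, arXiv preprint, January 2017.

\bibitem{Gr} H. Groenewold, \emph{On the principles of elementary quantum mechanics}, Physica 12 (1946), 405--460.

\bibitem{Gu} S. Gutt, \emph{Group actions in deformation quantisation}, arXiv:1904.12930.

\bibitem{GR1} S. Gutt and J. Rawnsley, \emph{Equivalence of star products on a symplectic manifold: an introduction to Deligne's \v{C}ech cohomology classes}, J. Geom. Phys. 29 (1999), 347--392.

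\bibitem{GR2} S. Gutt and J. Rawnsley, \emph{Natural star products on symplectic manifolds and quantum moment maps}, Lett. Math. Phys. 66 (2003), 123--139.

\bibitem{dK} N. de Kleijn, \emph{Extension and classification of group actions on formal deformation quantizations of symplectic manifolds}, arXiv:1601.05048.

\bibitem{Ma} J. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971), 297--298.

\bibitem{NT} R. Nest and B. Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys. 172 (1995), 223--262.

\bibitem{No} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.

\bibitem{OW} Y. Ollivier and D. Wise, \emph{Kazhdan groups with infinite outer automorphism group}, Trans. Amer. Math. Soc. 359 (2007), 1959--1976.

\bibitem{Ra} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

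\bibitem{Se} F. Sergeraert, \emph{Feuilletages et diff\'eomorphismes infiniment tangents \`a l'identit\'e}, Invent. Math. 39 (1977), 253--275.

\bibitem{TY} X. Tang and Y.-J. Yao, \emph{A universal deformation formula for Connes--Moscovici's Hopf algebra without any projective structure}, arXiv:0708.1745.

\bibitem{V} J. Vey, \emph{D\'eformation du crochet de Poisson sur une vari\'et\'e symplectique}, Comment. Math. Helv. 50 (1975), 421--454.

\end{thebibliography}

\end{document}
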